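\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\Id{\mathrm{Id}}
\def\ii{\mathrm{i}}
\def\hF{\widehat{F}}
\def\hH{\widehat{H}}

\title{Trigonometric Legendre transforms of $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

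\begin{document}

\maketitle
\begin{abstract}
Feigin, Kaminski and Strachan showed that Legendre transformations in coordinate directions take the $A_n$- and $B_n$-type rational solutions of the WDVV equations to trigonometric solutions. We find all irreducible $\vee$-systems and all flat directions with this property, under a non-resonance condition which holds for every real $\vee$-system. There are exactly three further families, and we compute their transforms. Allowing non-flat Legendre fields produces no other $\vee$-systems. Examples of types $G_2$, $F_4$ and $B_3$ show that the non-resonance condition cannot be dropped.
\end{abstract}

\section{Introduction}\label{sn.intro}
Let $V\cong\CC^n$ carry a constant non-degenerate symmetric bilinear form $\eta=(\cdot,\cdot)$. The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations for a function $F$ on an open subset of $V$ read
\begin{equation}\label{eqn.WDVV}
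F_i\eta^{-1}F_j=F_j\eta^{-1}F_i,\qquad (F_i)_{rs}=\partial_i\partial_r\partial_sF .
\end{equation}
We use $\eta$ to identify covectors with vectors, and quadratic forms with self-adjoint operators. Thus $\beta^2$ also denotes the operator $u\mapsto\beta(u)\beta$. If $H$ is the Hessian of $F$, then (\ref{eqn.WDVV}) says that at each point the values of the operator-valued one-form $dH$ commute. The symbol $\doteq$ means equality up to an additive constant.

\begin{dfn}\label{dfn.lt}
A function $\hF(y)$ with Hessian $\hH$ is a \emph{Legendre transform} of a solution $F$ if
\begin{equation*}
\hH(y(x))\doteq H(x)
\end{equation*}
for some local biholomorphism $x\mapsto y(x)$ of $V$. If $y\doteq H(x)v$ for a constant vector $v$, we write $\hF=S_v(F)$ and call $v$ a \emph{flat direction}.
\end{dfn}
\noindent Such a function $\hF$ again solves (\ref{eqn.WDVV}). The transformations $S_v$ are due to Dubrovin \cite{D}; the function $S_v(F)$ exists whenever $x\mapsto H(x)v$ is locally invertible, and is determined up to quadratic terms and shifts of $y$. Definition \ref{dfn.lt} also includes the transformations generated by the non-flat Legendre fields of Strachan and Stedman \cite{SS17}.

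Two classes of solutions will be compared. Let $\cA\subset V^*$ be a finite set of pairwise non-collinear covectors, called \emph{roots}, with multiplicities $c_\alpha\in\CC^\times$. Put
\begin{equation}\label{eqn.rat}
F=\frac12\sum_{\alpha\in\cA}c_\alpha\,\alpha(x)^2\log\alpha(x),\qquad \eta=\sum_{\alpha\in\cA}c_\alpha\alpha^2,
\end{equation}
and assume that $\eta$ is non-degenerate. Then $F$ solves (\ref{eqn.WDVV}) exactly when $\cA$ is a \emph{$\vee$-system} \cite{V}, \cite{FV}: for each plane $\Pi\subset V^*$, every root in $\Pi$ is an eigenvector of $\sum_{\alpha\in\cA\cap\Pi}c_\alpha\alpha^2$. These are the \emph{rational} solutions. Only the products $c_\alpha\alpha^2$ matter, so we rescale roots freely. The system is \emph{irreducible} if it is not a union of two non-empty mutually orthogonal subsets.

A solution is \emph{trigonometric} if it is a finite sum
\begin{equation}\label{eqn.trig}
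\hF=P(y)+\sum_j m_jf\big(\beta_j(y)+\tau_j\big),\qquad f(z)=\frac16z^3-\frac14\Li_3\left(e^{-2z}\right),
\end{equation}
where $P$ is a polynomial of degree at most three, $\beta_j\in V^*\setminus\{0\}$ and $m_j,\tau_j\in\CC$. Note that $f''(z)\doteq\log\sinh z$. We do not require the $\beta_j$ to lie in a lattice.

Riley and Strachan \cite{RS} found Legendre transformations between solutions of these two kinds which are almost dual to Hurwitz Frobenius manifolds, and Stedman and Strachan \cite{SS21} considered type $B$. Feigin, Kaminski and Strachan \cite{FKS} treated the full Chalykh--Veselov families $A_n(k)$ and $B_n(k)$ of \cite{CV}, proving that $S_v(F)$ is trigonometric when $v$ is a coordinate direction; see also the thesis \cite{K}. Non-flat Legendre fields, particularly in dimension two, are studied in \cite{K} and \cite{BFKPS}. Our aim is to decide which other systems, directions and Legendre fields lead from (\ref{eqn.rat}) to (\ref{eqn.trig}).

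The direction matters already for the system $A_2=\{x_1,x_2,x_1-x_2\}$ with unit multiplicities. For $v=(v_1,v_2)$, the non-polynomial part of $S_v(F)$ is a function of the single new coordinate
\begin{equation*}
v_1(v_1-2v_2)\log x_1+v_2(2v_1-v_2)\log x_2+(v_2^2-v_1^2)\log(x_1-x_2).
\end{equation*}
This is a multiple of the logarithm of a M\"obius function of $x_1/x_2$ for precisely six directions. Three are of the kind used in \cite{FKS}, and the other three are the roots. By the theorem below, no further direction gives a trigonometric solution.

\begin{dfn}
Put $\lambda_\alpha=c_\alpha(\alpha,\alpha)$. A $\vee$-system is \emph{non-resonant} if $\sum_\alpha n_\alpha\lambda_\alpha\neq0$ whenever the $n_\alpha$ are non-negative integers, not all zero.
\end{dfn}
\noindent Every real $\vee$-system, that is, one with real roots and positive multiplicities as in \cite{V}, is non-resonant because all its $\lambda_\alpha$ are positive. In a holomorphic family over a connected manifold which contains a real system, resonance is therefore confined to countably many hypersurfaces.

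\begin{thm}\label{thm.main}
Let $\cA$ be an irreducible non-resonant $\vee$-system in dimension $n\geq2$, with solution $F$.

\emph{(a)} The transform $S_v(F)$ exists for every $v\neq0$. It is trigonometric if and only if, up to a linear change of coordinates and a rescaling of $v$, one of the following holds.
\begin{itemize}
\item[\emph{(A)}] $\cA=A_n(k)$: the roots are $x_i-x_j$, $0\leq i<j\leq n$, on $\CC^{n+1}/\CC(1,\dots,1)$, with multiplicities $k_ik_j$. Either $v=\partial_a$, or $v=k_a^{-1}\partial_a-k_b^{-1}\partial_b$ with $a\neq b$.
\item[\emph{(B)}] $\cA=B_n(k)$: the roots are $x_i\pm x_j$, $1\leq i<j\leq n$, and $x_i$, with multiplicities $k_ik_j$ and $2k_i(k_0+k_i)$. Here $v=\partial_a$.
\item[\emph{(D)}] $n=3$: the roots are $x_1\pm x_2\pm x_3$ and $x_i$, with multiplicities $1$ and $N_i-4$, where $N_1^{-1}+N_2^{-1}+N_3^{-1}=\frac12$. Here $v=\partial_a$.
\item[\emph{(P)}] $n=2$: the roots are $x_1$, $x_2$, $x_1+px_2$, $x_1-qx_2$, with multiplicities $c_1,c_2,q,p$, where $pq(p+q)\neq0$. Here $v=\partial_1$.
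\end{itemize}
The $k_i$ are non-zero, except possibly $k_0$ in \emph{(B)}, and covectors of multiplicity zero are omitted.

\emph{(b)} If any Legendre transform of $F$, flat or not, is trigonometric, then $\cA$ is one of these systems.
\end{thm}

The coordinate directions in (A) and (B) are those of \cite{FKS}. The additional cases are the root directions in (A), the planar family (P), and the family (D). The latter is the family $D_3(t,s)$ which Feigin and Veselov \cite{FV} associated with the Lie superalgebra $D(2,1,\lambda)$. The proof uses no list of $\vee$-systems; their classification is open even in the real three-dimensional case \cite{BPV}.

\begin{cor}
The rational solutions of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(m)$, $m\geq5$, with positive multiplicities have no trigonometric Legendre transform.
\end{cor}
\noindent Indeed, the systems in Theorem \ref{thm.main} have at most $n^2$ roots. This leaves only $E_6$, which differs from $B_6(k)$ in having no plane with four roots.

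One might expect Theorem \ref{thm.main} to hold for all complex $\vee$-systems. We show that both parts are false in that generality: for instance, $G_2$ and $F_4$ acquire trigonometric transforms at special negative multiplicities. We do not classify the resonant cases.

Section \ref{sn.explicit} computes the transforms in the listed cases. Section \ref{sn.nonres} collects properties of non-resonant systems. Parts (a) and (b) of Theorem \ref{thm.main} are completed in Sections \ref{sn.flat} and \ref{sn.nonflat} respectively, and the resonant examples are in Section \ref{sn.res}.

\section{Legendre transforms of the four families}\label{sn.explicit}
In this section $\eta$ is non-degenerate, but resonance is allowed. We use throughout that $H(x)\doteq\sum c_\alpha\alpha^2\log\alpha(x)$.

\subsection{\texorpdfstring{$A_n$}{An}-type systems}
An extra index lets us treat both kinds of direction together. Let $K=\sum_{i=0}^nk_i$, which is non-zero as $\eta$ is non-degenerate. Put
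\begin{equation*}
I=\{0,\dots,n,\infty\},\qquad k_\infty=-K,\qquad u_\infty=\frac1K\sum_{i=0}^nk_iu_i\quad(u\in V).
\end{equation*}
Then $\sum_Ik_i=\sum_Ik_iu_i=0$, and for every $i\in I$
\begin{equation}\label{eqn.A.metric}
\sum_{j\in I}k_j(u_i-u_j)^2=\sum_{j\in I}k_ju_j^2=K^{-1}\eta(u,u).
\end{equation}
For distinct $a,b\in I$ with $a\neq\infty$, let $v$ have components $v_a=k_a^{-1}$, $v_b=-k_b^{-1}$ and $v_j=0$ for $j\in J=I\setminus\{a,b\}$. For $b=\infty$ this is $k_a^{-1}\partial_a$. Otherwise it is proportional to the root $x_a-x_b$.

\begin{thm}\label{thm.A}
Let $\prec$ be any order on $I$ in which $a$ is first and $b$ is last. Then
\begin{equation}\label{eqn.A}
S_v(F)=\frac K{12}\sum_{\substack{i\prec j\\ i,j\in I}}k_ik_j(y_i-y_j)^3-\frac1{K^2}\sum_{\substack{i\prec j\\ i,j\in J}}k_ik_j\Li_3\left(e^{-K(y_i-y_j)}\right).
\end{equation}
\end{thm}
\begin{proof}
Write $\ell_{ij}=\log(x_i-x_j)$ for finite $i,j$, and $\ell_{i\infty}=\ell_{\infty i}=0$. Put $\theta_i=Ky_i$. The equation $\eta(y,u)\doteq H(v,u)$ is solved by $\theta_j\doteq\ell_{bj}-\ell_{aj}$ for $j\in J$ and
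\begin{equation*}
k_a\theta_a\doteq(k_a+k_b)\ell_{ab}+\sum_{j\in J}k_j\ell_{aj},\qquad
-k_b\theta_b\doteq(k_a+k_b)\ell_{ab}+\sum_{j\in J}k_j\ell_{bj}.
\end{equation*}
Fix the constants so that $e^{\theta_j}=(x_j-x_b)/(x_j-x_a)$ for $j\in J$, where a factor containing the index $\infty$ is replaced by $1$. Then
\begin{equation*}
\log\left(e^{\theta_i}-e^{\theta_j}\right)\doteq\ell_{ij}+\ell_{ab}-\ell_{ai}-\ell_{aj}\qquad(i,j\in J).
\end{equation*}
The Hessian of (\ref{eqn.A}) is $\sum_{i\prec j}k_ik_j(u_i-u_j)^2\hat\ell_{ij}$, where $\hat\ell_{ij}\doteq\log\sinh\frac12(\theta_i-\theta_j)$ for $i,j\in J$ and $\hat\ell_{ij}=\frac12(\theta_i-\theta_j)$ otherwise. In all cases $\hat\ell_{ij}\doteq\ell_{ij}+\rho_i+\rho_j$, where
\begin{equation*}
2\rho_a=\theta_a-\ell_{ab},\qquad 2\rho_b=-\theta_b-\ell_{ab},\qquad 2\rho_j=\ell_{ab}-\ell_{aj}-\ell_{bj}\quad(j\in J).
\end{equation*}
By (\ref{eqn.A.metric}), this Hessian differs from $H$ by $K^{-1}\eta\sum_Ik_i\rho_i$, up to a constant. Finally, $2\sum_Ik_i\rho_i\doteq\ell_{ab}\sum_Ik_i=0$.
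\end{proof}
\noindent For $b=\infty$ this is another way of writing \cite[Theorem 2.3]{FKS}.

\subsection{Systems with a diagonal metric}
In cases (B), (D) and (P) we have $\eta=\sum N_ix_i^2$, and we may take $v=\partial_1$. Since $\hH v\doteq y$,
\begin{equation*}
S_v(F)=\frac{N_1}6y_1^3+\frac{y_1}2\sum_{i\geq2}N_iy_i^2+G(y_2,\dots,y_n),
\end{equation*}
where the Hessian of $G$ is
\begin{equation}\label{eqn.HG}
H(u,u)-y_1\eta(u,u),\qquad u=(0,u_2,\dots,u_n).
\end{equation}
Case (B) of the next theorem is \cite[Theorem 3.3]{FKS}, included for completeness.

\begin{thm}\label{thm.BDP}
In case \emph{(B)}, with $K=\sum_{i=0}^nk_i$, $N_i=2Kk_i$ and $\theta_i=Ky_i/k_1$,
\begin{equation*}
\frac{K^2}{k_1^2}G=\sum_{2\leq i<j}\sum_\pm k_ik_jf(\theta_i\pm\theta_j)+\sum_{i\geq2}2k_i\Big((k_0+k_i)f(\theta_i)+(k_i-K)f\big(\theta_i+\tfrac{\pi\ii}2\big)\Big).
\end{equation*}
In case \emph{(D)}, with $\theta_\pm=\frac14(N_2y_2\pm N_3y_3)$,
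\begin{equation*}
G=\sum_{i=2,3}\frac{4(N_i-4)}{N_i^2}f\Big(\frac{N_iy_i}2\Big)-\frac{32}{N_2N_3}\sum_\pm f\big(\theta_\pm+\tfrac{\pi\ii}2\big).
\end{equation*}
In case \emph{(P)}, with $N_1=c_1+p+q$, $N_2=c_2+pq(p+q)$, $\theta=N_2y_2/(2pq)$ and $e^{2\tau}=-q/p$,
\begin{equation*}
\frac{N_2^2}{4p^2q^2}G=c_2f(\theta)-\frac{c_1N_2}{N_1}f(\theta+\tau)+\frac{p-q}6\Big(pq+\frac{N_2}{N_1}\Big)\theta^3 .
\end{equation*}
\end{thm}
\begin{proof}
We invert $N_iy_i\doteq\partial_1\partial_iF$ and substitute in (\ref{eqn.HG}), using
\begin{equation*}
\tanh s\pm\tanh t=\frac{\sinh(s\pm t)}{\cosh s\cosh t},\qquad 1-\tanh^2s=\frac1{\cosh^2s}.
\end{equation*}

Case (B). Here $x_i=x_1\tanh\theta_i$ for $i\geq2$, and $y_1\doteq\log x_1-K^{-1}\sum_{i\geq2}k_i\log\cosh\theta_i$. The terms with $\log x_1$ cancel, and those with $\log\sinh$ are as required. With $j$ running over $2,\dots,n$, the coefficient of $\log\cosh\theta_i$ is
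\begin{equation*}
-2k_i(k_0+k_1+k_i)u_i^2-2k_i\sum_{j\neq i}k_j(u_i^2+u_j^2)+2k_i\sum_jk_ju_j^2=2k_i(k_i-K)u_i^2 .
\end{equation*}

Case (D). Here $x_2\pm x_3=x_1\tanh\theta_\pm$ and $y_1\doteq\log x_1-2N_1^{-1}\sum_\pm\log\cosh\theta_\pm$. So (\ref{eqn.HG}) consists of $\sum_{i=2,3}(N_i-4)u_i^2\log\sinh(N_iy_i/2)$ and the functions $\log\cosh\theta_\pm$ with coefficients
\begin{equation*}
-2(u_2\pm u_3)^2+\sum_{i=2,3}\Big(4-N_i+\frac{2N_i}{N_1}\Big)u_i^2=-\frac2{N_2N_3}(N_2u_2\pm N_3u_3)^2 .
\end{equation*}
The last equality uses $\sum N_i^{-1}=\frac12$.

Case (P). Here $x_1+px_2=re^\theta$ and $x_1-qx_2=re^{-\theta}$ for some $r$. Thus $x_1$ and $x_2$ are constant multiples of $r\sinh(\theta+\tau)$ and $r\sinh\theta$, and
\begin{align*}
N_1y_1&\doteq N_1\log r+c_1\log\sinh(\theta+\tau)+(q-p)\theta,\\
\partial_2^2F&\doteq N_2\log r+c_2\log\sinh\theta+pq(p-q)\theta .
\end{align*}
Forming $\partial_2^2F-N_2y_1$ gives the result.
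\end{proof}

\begin{rmk}
For generic parameters, a shift and a rescaling turn the solution in case (D) into the four-covector trigonometric solution of Feigin \cite[Proposition 3]{F09}.
\end{rmk}

\section{Non-resonant \texorpdfstring{$\vee$}{V}-systems}\label{sn.nonres}
In Sections \ref{sn.nonres}--\ref{sn.nonflat}, $\cA$ is irreducible and non-resonant, and $n\geq2$. Put
\begin{equation*}
t_\alpha=c_\alpha\alpha^2\in\End V,\qquad \omega=dH=\sum_\alpha t_\alpha\,d\log\alpha .
\end{equation*}
Then $\omega_x(a)b=\omega_x(b)a$ and $\omega_x(x)=\sum t_\alpha=\Id$. We write $\equiv$ for equality modulo scalar operators. The \emph{arrangement} is the union of the hyperplanes $\alpha=0$.

A \emph{flat} is a subspace spanned by roots. It is \emph{proper} if it is neither $0$ nor $V$, and \emph{irreducible} if it is non-zero and its roots do not split into two non-empty orthogonal subsets. For a flat $X$, let $T_X=\sum_{\alpha\in\cA\cap X}t_\alpha$. The first lemma adapts familiar facts about $\vee$-systems and Dunkl connections; compare \cite{FV}, \cite{CHL}.

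\begin{lem}\label{lem.flats}
Let $X$ be a flat.
\begin{itemize}
\item[\emph{(i)}] Every root in $X$ is an eigenvector of $T_X$. Hence $T_X$ commutes with $T_Y$ for all flats $Y\subset X$.
\item[\emph{(ii)}] $X$ is an orthogonal direct sum of non-degenerate irreducible flats, its \emph{components}, which together contain all its roots. The operator $T_X$ vanishes on $X^\perp$ and acts on a component $Y$ by the scalar $\lambda_Y=(\dim Y)^{-1}\sum_{\alpha\in Y}\lambda_\alpha\neq0$.
\item[\emph{(iii)}] If a plane contains exactly two roots, they are orthogonal. If it contains exactly three, no two are orthogonal.
\item[\emph{(iv)}] If $X$ is irreducible and $W\subsetneq X$ is a subspace, the roots in $X\setminus W$ span $X$.
\item[\emph{(v)}] Only $0$ and $V$ are invariant under all the $t_\alpha$. An operator commuting with all the $t_\alpha$ is scalar.
\end{itemize}
\end{lem}
\begin{proof}
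(i) For a root $\alpha\in X$ we have $T_X=t_\alpha+\sum_\Pi(T_\Pi-t_\alpha)$, summed over the two-dimensional flats with $\alpha\in\Pi\subset X$. Apply the $\vee$-conditions. A self-adjoint operator with eigenvector $\alpha$ commutes with $t_\alpha$.

(ii) Join two roots of $X$ if they are not orthogonal. Let $S$ be a connected component of this graph, with span $Y$. By (i) and self-adjointness, $\sum_St_\alpha$ acts on $Y$ as a scalar. Its image lies in $Y$ and its trace is $\sum_S\lambda_\alpha\neq0$, which determines the scalar. It vanishes on $Y^\perp$, so $Y\cap Y^\perp=0$. All other roots of $X$ lie in $Y^\perp$, and the statement follows.

(iii) In the first case, two non-orthogonal roots would violate the $\vee$-condition. In the second, if $\alpha\perp\beta$, the $\vee$-condition makes $\alpha$ orthogonal to the third root as well. Then $\lambda_\alpha=0$, which is excluded.

(iv) Let $U\neq0$ be the span in question. If a root $\gamma\in W$ is not orthogonal to a root $\alpha\in X\setminus W$, their plane contains a third root. This root lies outside $W$, so $\gamma\in U$. Thus each root of $X$ lies in $U$ or is orthogonal to $U$, and $U=X$.

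(v) Each root lies in a given invariant subspace or is orthogonal to it. Now use irreducibility and Schur's lemma.
\end{proof}

Next we describe the residues of $\omega$. A \emph{flag} is a maximal chain of flats $0=X_0\subset\dots\subset X_n=V$. A \emph{weight} is a function $\nu=\sum a_X\mathbf 1_X$ on $\cA$, where $X$ runs over a possibly empty chain of proper flats and $a_X\in\QQ_{>0}$. The function determines the chain. Weights are the rational points of the Bergman fan of $\cA$ \cite{AK}. Put
\begin{equation*}
T(\nu)=\sum_\alpha\nu(\alpha)t_\alpha=\sum_Xa_XT_X .
\end{equation*}
An \emph{arc} is a holomorphic germ $s\mapsto x(s)\in V$ with $x(0)\neq0$ on which no root vanishes identically. The orders $\nu(\alpha)=\ord_{s=0}\alpha(x(s))$ form a weight, and $\omega$ has residue $T(\nu)$ along the arc. Every integral weight arises in this way. Indeed, write it as $\sum a_k\mathbf 1_{X_k}$ for a flag, with $a_k\geq0$, and take $x(s)=\sum_{k=1}^ns^{a_k+\dots+a_{n-1}}x^{(k)}$ with generic $x^{(k)}\in X_{k-1}^\perp$.

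\begin{lem}\label{lem.inj}
If $\nu\neq0$ is a weight, the image of $T(\nu)$ is the largest flat in its chain. If $T(\nu)\equiv T(\nu')$ for weights $\nu,\nu'$, then $\nu=\nu'$.
\end{lem}
\begin{proof}
The operators $T_X$ in a chain are simultaneously diagonalisable, with eigenvalues in $\Lambda=\sum_\alpha\QQ_{\geq0}\lambda_\alpha$. By non-resonance, a sum of elements of $\Lambda$ vanishes only if every term does. So $T(\nu)$ has eigenvalues in $\Lambda$, kernel $X^\perp\neq0$ and image $X$, where $X$ is the largest flat (or $0$ if $\nu=0$).

If $T(\nu)=T(\nu')+c\,\Id$, then $\pm c\in\Lambda$, so $c=0$. The two chains therefore have the same largest flat $X$. Subtract $\min(a_X,a'_X)\mathbf 1_X$ from both weights and use induction on the total length of the chains.
\end{proof}

Now fix $v\neq0$. For a flat $X$, let $v_X$ be the orthogonal projection of $v$ to $X$, and put
\begin{equation*}
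b_\alpha=t_\alpha v=c_\alpha\alpha(v)\alpha,\qquad w_X=T_Xv=\sum_{\alpha\in X}b_\alpha,\qquad y=\sum_\alpha b_\alpha\log\alpha(x).
\end{equation*}
Call a chain of flats \emph{good} if consecutive members have different projections $v_X$.

\begin{lem}\label{lem.good}
\begin{itemize}
\item[\emph{(i)}] A flag is good if and only if $w_{X_1},\dots,w_{X_{n-1}},w_{X_n}=v$ form a basis of $V$.
\item[\emph{(ii)}] If $X\subset Y$ are flats, $Y$ is irreducible and $v_X\neq v_Y$, there is a good maximal chain from $X$ to $Y$.
\item[\emph{(iii)}] The map $x\mapsto y$ is generically locally invertible, so $S_v(F)$ exists.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $e$ span $X_k\cap X_{k-1}^\perp$. The operator $T_{X_k}$ preserves $X_{k-1}$ and is invertible on $X_k$, so $T_{X_k}e=\lambda e$ with $\lambda\neq0$. Thus $(w_{X_k},e)=\lambda(v,e)$, and $w_{X_k}\notin X_{k-1}$ exactly when $v_{X_k}\neq v_{X_{k-1}}$.

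(ii) Suppose that $\dim Y-\dim X\geq2$, and let $u=v_Y-v_X$. By Lemma \ref{lem.flats}(iv), some root $\alpha\in Y$ lies neither in $u^\perp$ nor in $X+\CC u$. The projection of $v$ to $X+\CC\alpha$ then differs from both $v_X$ and $v_Y$. Continue by induction.

(iii) By (ii) there is a good flag. Choose roots with $X_k=\langle\alpha_1,\dots,\alpha_k\rangle$, and introduce coordinates by $\alpha_k(x)=s_ks_{k+1}\cdots s_n$. Each root in $X_k\setminus X_{k-1}$ equals $s_k\cdots s_n$ times a function invertible at $s=0$. So $s_k\,\partial y/\partial s_k\to w_{X_k}$ as $s\to0$, and (i) applies.
\end{proof}

\section{Flat directions giving trigonometric solutions}\label{sn.flat}
Throughout this section $\hF=S_v(F)$ is assumed to be trigonometric. A bar denotes the image in $\bar V=V/\CC v$. We first show that the exponential of $\bar y$ is a rational map to a torus. It resembles a Horn--Kapranov uniformisation, and we study it by projecting the Bergman fan, as is done for discriminants in \cite{DFS}.

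\subsection{Periods and residues}
\begin{lem}\label{lem.coth}
A finite linear combination of functions $\coth(\kappa t+\tau)$, $\kappa\neq0$, which has no poles is constant.
\end{lem}
\begin{proof}
The function is bounded outside the $\varepsilon$-discs around the poles of the summands. Their centres form finitely many arithmetic progressions, so for small $\varepsilon$ the union of the discs has bounded components. Apply the maximum principle and Liouville's theorem.
\end{proof}

\begin{lem}\label{lem.lattice}
There is an identity
\begin{equation}\label{eqn.key}
\omega=C(dy)+\sum_jm_j\beta_j^2\,d\log(1-q_j\phi_j),\qquad \phi_j=\prod_\alpha\alpha(x)^{\beta_j(b_\alpha)},
\end{equation}
where $C\colon V\to\End V$ is linear, $C(v)=\Id$, $q_j\neq0$, and the non-zero covectors $\beta_j$ satisfy $\beta_j(v)=0$ and $\beta_j(b_\alpha)\in\ZZ$. The $\QQ$-span $\bar V_\QQ$ of the $\bar b_\alpha$ has dimension $n-1$ and spans $\bar V$.
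\end{lem}
\begin{proof}
Collecting collinear covectors in (\ref{eqn.trig}) gives
\begin{equation*}
d\hH=C(dy)+\sum_\beta g_\beta(\beta(y))\,\beta^2\,d\beta(y),
\end{equation*}
with pairwise non-collinear $\beta$ and with $g_\beta$ a combination of hyperbolic cotangents. By Lemma \ref{lem.coth} we may assume that each $g_\beta$ has a pole. On the other hand, $dy=\omega_x(v)\,dx$, so
\begin{equation}\label{eqn.chain}
d\hH_{y(x)}(a)=\omega_x\big(\omega_x(v)^{-1}a\big).
\end{equation}
In particular $d\hH(v)=\omega_x(x)=\Id$. The right-hand side of (\ref{eqn.chain}) is rational in $x$ and homogeneous of degree zero. Continuation around $\alpha=0$ adds $2\pi\ii b_\alpha$ to $y$, and multiplication of $x$ by $e^t$ adds $tv$. So the meromorphic form $d\hH$ is invariant under these translations.

It follows that the subgroup of $\CC$ generated by $\CC\beta(v)$ and the numbers $2\pi\ii\beta(b_\alpha)$ preserves the poles of $g_\beta$ and their residues. This subgroup is non-zero, since the $b_\alpha$ span $V$ by Lemma \ref{lem.flats}(iv). There are only $O(R)$ poles in $|t|\leq R$, so it is infinite cyclic. Hence $\beta(v)=0$, and after rescaling $\beta$ the subgroup is $2\pi\ii\ZZ$. By Lemma \ref{lem.coth}, $g_\beta(t)$ is then a constant plus a combination of functions $\frac d{dt}\log(1-qe^t)$. This proves (\ref{eqn.key}).

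If all $\beta_j$ vanish on $u$, then $d\hH(u)$ is constant. By (\ref{eqn.chain}) it commutes with $\omega$, so it equals $c\,\Id$, and $u=d\hH(v)u=d\hH(u)v=cv$. Thus the $\beta_j$ span $\bar V^*$. As they are integral on the $\bar b_\alpha$, the last statement follows.
\end{proof}

Take an arc of weight $\nu$ on which no $1-q_j\phi_j$ vanishes identically, and put $\xi(\nu)=T(\nu)v$. The residue of (\ref{eqn.key}) is
\begin{equation}\label{eqn.res}
T(\nu)=C(\xi(\nu))+\sum_jm_j\ord(1-q_j\phi_j)\,\beta_j^2,\qquad \ord\phi_j=\beta_j(\xi(\nu)).
\end{equation}

\begin{lem}\label{lem.fan}
\begin{itemize}
\item[\emph{(i)}] Given a good flag and $1\leq k\leq n-1$, exactly one other good flag differs from it only in the $k$th term.
\item[\emph{(ii)}] If $X$ is an irreducible flat with $v_X\neq0,v$, then $v_X$ lies in no flat $Y\subsetneq X$.
\end{itemize}
\end{lem}
\begin{proof}
To a good flag attach the full-dimensional simplicial cone in $\bar V_\RR=\bar V_\QQ\otimes\RR$ generated by $\bar w_{X_1},\dots,\bar w_{X_{n-1}}$. Different good flags give cones with disjoint interiors. Otherwise, after scaling a common rational point, we would obtain distinct integral weights with $\bar\xi(\nu)=\bar\xi(\nu')$, and we may assume that no $\beta_j$ vanishes at this point. Then $\ord(1-q_j\phi_j)=\min(0,\beta_j(\xi(\nu)))$ along arcs of either weight. So (\ref{eqn.res}) gives $T(\nu)\equiv T(\nu')$, contrary to Lemma \ref{lem.inj}.

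(i) The flats $X$ strictly between $X_{k-1}$ and $X_{k+1}$ partition the roots in $X_{k+1}\setminus X_{k-1}$. Hence
\begin{equation*}
\sum_X(w_X-w_{X_{k-1}})=w_{X_{k+1}}-w_{X_{k-1}}.
\end{equation*}
Let $h\neq0$ be a functional on $\bar V_\RR$ vanishing on $\bar w_{X_i}$ for all $i\neq k$. Then $\sum_Xh(\bar w_X)=0$, and $X$ completes a good flag exactly when $h(\bar w_X)\neq0$. Two values of the same sign would give overlapping cones. So there is exactly one value of each sign.

(ii) Call a weight \emph{admissible} if its chain lies in a good flag. We claim that $\bar\xi$ is injective on admissible weights. Consider the cones of the good flags containing the chain of $\nu$, and project them along the span of the $\bar w_X$ in that chain. By the proof of (i), every facet of a projected cone has another such cone on its opposite side. Their union thus has boundary of codimension at least two, so it is the whole quotient space. The original cones therefore cover a neighbourhood of $\bar\xi(\nu)$. If $\bar\xi(\nu)=\bar\xi(\nu')$, a generic nearby point shows that one good flag contains both chains, and then $\nu=\nu'$ by linear independence.

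Now suppose that $v_X\in Y\subsetneq X$, so that $v_Y=v_X$. After discarding components, we may assume that the components $Y_1,\dots,Y_r$ of $Y$ all have $v_{Y_i}\neq0$. Then
\begin{equation*}
w_X=\sum_ia_iw_{Y_i},\qquad a_i=\lambda_X/\lambda_{Y_i}.
\end{equation*}
Since $v\notin X$, the vectors $\bar w_{Y_i}\in\bar V_\QQ$ are independent. So the $a_i$ are rational, and they are positive by non-resonance. Number them decreasingly. Then $\nu'=\sum a_i\mathbf 1_{Y_i}$ is a weight whose chain lies in $Y_1\subset Y_1+Y_2\subset\dots\subset Y$. It is admissible, by Lemma \ref{lem.good}(ii) applied to each $0\subset Y_i$ and to $Y\subset V$. Similarly $\mathbf 1_X$ is admissible. But $\bar\xi(\nu')=\bar\xi(\mathbf 1_X)$ and $\nu'\neq\mathbf 1_X$, a contradiction.
\end{proof}

\subsection{Roots not orthogonal to the direction}
Let $\cG$ be the set of roots which are neither orthogonal nor parallel to $v$. It spans $\bar V$, and
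\begin{equation}\label{eqn.sum}
\sum_{\alpha\in\cG}\bar b_\alpha=0 .
\end{equation}

\begin{lem}\label{lem.dich}
One of the following holds.
\begin{itemize}
\item[\emph{(I)}] The roots not orthogonal to $v$ form a basis of $V$.
\item[\emph{(II)}] $\cG=\{\alpha_i^\pm:1\leq i\leq n-1\}$, each plane $\Pi_i=\langle\alpha_i^+,\alpha_i^-\rangle$ contains $v$, and $\bar V=\bigoplus_i\bar\Pi_i$.
\end{itemize}
\end{lem}
\begin{proof}
Step 1. If $\alpha_1,\dots,\alpha_{n-1}\in\cG$ give a basis of $\bar V$, the flag $X_k=\langle\alpha_1,\dots,\alpha_k\rangle$ is good. Indeed, $v\notin X_{n-1}$. For $k\leq n-1$, let $X$ be the component of $X_k$ containing $\alpha_k$, so that $v_X\neq0,v$. If $v_{X_k}=v_{X_{k-1}}$, then $v_X$ lies in the smaller flat $X\cap X_{k-1}$, contrary to Lemma \ref{lem.fan}(ii).

Step 2. A subset of $\cG$ whose span does not contain $v$ is independent. Otherwise take a minimal dependent subset $\alpha_1,\dots,\alpha_m$ of it, so $m\geq3$. By Step 1, the three flats $\langle\alpha_1,\dots,\alpha_{m-3},\alpha_i\rangle$, $i=m-2,m-1,m$, occur in good flags which agree in all other terms. This contradicts Lemma \ref{lem.fan}(i).

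Step 3. Fix $\alpha_1,\dots,\alpha_{n-1}$ as in Step 1. Each $\alpha\in\cG$ with non-zero $\bar\alpha_{n-1}$-coordinate gives a good flag with $X_{n-1}$ replaced by $X_{n-2}+\CC\alpha$. By Step 2, different roots give different flags. So there is at most one such root besides $\alpha_{n-1}$, and by (\ref{eqn.sum}) there is exactly one. Reordering the basis gives the same conclusion for every coordinate.

Thus the supports of the remaining elements of $\cG$ partition the basis. Adjoining each such element to its support, we obtain
\begin{equation*}
\cG=\cG_1\sqcup\dots\sqcup\cG_r,\qquad \bar V=\bigoplus_k\bar\Pi_k,\qquad \Pi_k=\langle\cG_k\rangle,
\end{equation*}
where each $\cG_k$ is a minimal dependent set in $\bar V$. By Step 2, $v\in\Pi_k$. If all $|\cG_k|=2$, we are in case (II).

Step 4. Suppose that $|\cG_k|\geq3$ for some $k$, and let $W=\CC v+\sum_{l\neq k}\Pi_l$. Consider the arc $x'+sx''$ with generic $x'\in W^\perp$ and $x''\in V$. Its weight $\nu$ is the indicator function of $\cA\cap W$. Relation (\ref{eqn.sum}) holds for each $\cG_l$ separately, so $\xi(\nu)\in\CC v$. Consequently $\phi_j$ has order zero on the arc, with limit
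\begin{equation*}
\prod_{\alpha\in\cG_k}\alpha(x')^{\beta_j(b_\alpha)}\prod_{\alpha\in\cG\setminus\cG_k}\alpha(x'')^{\beta_j(b_\alpha)} .
\end{equation*}
The exponents are not all zero. Since $|\cG_k|\geq3$, the factors are pairwise non-proportional linear forms on $W^\perp\times V$. So the limit is a non-constant function of $(x',x'')$, and generically $\ord(1-q_j\phi_j)=0$. By (\ref{eqn.res}), $T(\nu)\equiv0$, so $\nu=0$ by Lemma \ref{lem.inj}. Hence $W$ contains no root. This means that $r=1$ and that no root is parallel to $v$, which gives case (I).
\end{proof}

\subsection{Identifying the systems}
\begin{lem}\label{lem.A}
Suppose that $\cA$ consists of a basis $\alpha_1,\dots,\alpha_n$ and some of the differences $\alpha_i-\alpha_j$. Then all the differences are roots, and $\cA=A_n(k)$ with $\alpha_i=x_i-x_0$.
\end{lem}
\begin{proof}
Let $c_i,c_{ij}$ be the multiplicities and $g_{ij}=(\alpha_i,\alpha_j)$. By Lemma \ref{lem.flats}(iii), $c_{ij}\neq0$ exactly when $g_{ij}\neq0$, and in this case $g_{il}=g_{jl}$ for all $l\neq i,j$. So the graph of pairs with $c_{ij}\neq0$ is a disjoint union of complete graphs. By irreducibility it is complete, and all $g_{ij}$ with $i\neq j$ equal one number $g\neq0$.

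The coefficient of $\alpha_j$ in $\sum_\alpha t_\alpha\alpha_i=\alpha_i$ gives $c_jg=c_{ij}(g_{ii}-g)$. Thus the symmetric expression $c_{ij}/(c_ic_j)$ does not depend on $j$, and is a constant $k_0^{-2}$. Take $k_i=c_i/k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Existence is Lemma \ref{lem.good}(iii), and sufficiency was shown in Section \ref{sn.explicit}. For necessity, normalise each root not orthogonal to $v$ by $\alpha(v)=1$. These roots span $V$, so a root $\gamma\perp v$ is non-orthogonal to one of them. By Lemma \ref{lem.flats}(iii), $\gamma$ is then a difference of two of them, up to scale. In case (I), Lemma \ref{lem.A} therefore gives (A) with $v=-\partial_0$.

Suppose that (II) holds and $n=2$. Besides $\alpha_1^\pm$, the only possible roots are $v$ and $\alpha_1^+-\alpha_1^-$. If there are three roots, Lemma \ref{lem.A} gives (A), since $v$ is parallel or orthogonal to a root. If there are four, take these two orthogonal roots as $x_1,x_2$. The metric is diagonal, and rescaling $x_2$ gives (P).

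Now suppose that (II) holds and $n\geq3$. Write $v=p_i^+\alpha_i^++p_i^-\alpha_i^-$, where $p_i^\pm\neq0$. A root with two non-zero components in $\bigoplus\bar\Pi_i$ must be orthogonal to $v$. Together with Lemma \ref{lem.flats}(iii), this gives the following for $i\neq j$ and signs $\epsilon,\delta$.
\begin{enumerate}
\item The difference $\gamma=\alpha_i^\epsilon-\alpha_j^\delta$ is a root if and only if $(\alpha_i^\epsilon,\alpha_j^\delta)\neq0$, since no other root can lie in this plane.
\item If $\gamma$ is a root, then $\gamma\perp\Pi_l$ for $l\neq i,j$, since no $\alpha_l^\pm+s\gamma$ with $s\neq0$ is a root.
\item If $\gamma$ is a root, then $p_i^{\pm\epsilon}=p_j^{\pm\delta}$, and $\alpha_i^{-\epsilon}-\alpha_j^{-\delta}$ is parallel to $\gamma$. Indeed, $\gamma\perp v$ and $\gamma\not\perp\alpha_i^\epsilon$, so $\gamma\not\perp\alpha_i^{-\epsilon}$. Hence some $\alpha_i^{-\epsilon}+s\gamma$ with $s\neq0$ is a root, and it can only be $\alpha_j^{-\delta}$. Then $\alpha_i^{-\epsilon}+s\alpha_i^\epsilon=\alpha_j^{-\delta}+s\alpha_j^\delta$ lies in $\Pi_i\cap\Pi_j=\CC v$.
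\item If $\alpha_i^+-\alpha_i^-$ is a root, it is orthogonal to $\Pi_j$. Indeed, it is non-isotropic and orthogonal to $v$, so its image in $\bar\Pi_i$ is non-zero, and we argue as in (2).
\end{enumerate}
As $v\in\Pi_j$, the root $\alpha_1^+$ is not orthogonal to $\Pi_j$. Choose the signs so that $(\alpha_1^+,\alpha_j^+)\neq0$ for all $j>1$. By (1)--(3), the numbers $p_j^\pm=p^\pm$ do not depend on $j$, and for all $i\neq j$
\begin{equation*}
(\alpha_i^+,\alpha_j^+)=g\neq0,\qquad(\alpha_i^+,\alpha_j^-)=h:=(1-p^+g)/p^- .
\end{equation*}
By (4), no $\alpha_i^+-\alpha_i^-$ is a root unless $g=h$.

Case 1: $h=0$. Every root is a difference of two of the affinely independent points $0,v/p^+,\alpha_1^+,\dots,\alpha_{n-1}^+$, and all differences involving $\alpha_1^+$ occur. By Lemma \ref{lem.A}, $\cA=A_n(k)$ and $v$ is a root. This is (A).

If $h\neq0$, then $p^+=p^-$ by (1) and (3). We may thus write $\alpha_i^\pm=e_n\pm e_i$, where $e_n$ is parallel to $v$, and
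\begin{equation*}
(e_i,e_n)=0,\qquad(e_i,e_j)=\tfrac12(g-h)\qquad(i,j<n,\ i\neq j).
\end{equation*}
The roots are all the $e_i\pm e_j$, $1\leq i<j\leq n$, and some of the $e_i$.

Case 2: $h=g$. The basis is orthogonal; put $d_i=(e_i,e_i)$. As $\eta$ is diagonal, $e_i+e_j$ and $e_i-e_j$ have the same multiplicity $c_{ij}$. The $\vee$-condition for $e_i-e_j$ in the plane $\langle e_i-e_l,e_j-e_l\rangle$ reads $c_{il}d_i=c_{jl}d_j$. So $c_{ij}d_id_j$ is a constant $\kappa^2$, and $c_{ij}=k_ik_j$ with $k_i=\kappa/d_i$. If $c_i$ is the multiplicity of $e_i$, the identity $\sum t_\alpha=\Id$ gives $c_i+2k_i\sum_{j\neq i}k_j=k_i/\kappa$. Hence $c_i=2k_i(k_0+k_i)$ with $k_0=(2\kappa)^{-1}-\sum_{j=1}^nk_j$. This is (B).

Case 3: $h\neq0,g$. If $n\geq4$, then (2) would give $e_1+e_2\perp e_3$, that is, $g=h$. So $n=3$. Put $x_1=e_3$, $x_2=\frac12(e_1+e_2)$ and $x_3=\frac12(e_1-e_2)$. The roots are $x_1\pm x_2\pm x_3$, $x_2$, $x_3$ and possibly $x_1$. By Lemma \ref{lem.flats}(iii), $x_2\perp x_3$, so $\eta=\sum N_ix_i^2$ is diagonal. This forces the first four multiplicities to be equal, and a common rescaling of the $x_i$ makes them $1$. Then $x_i$ has multiplicity $N_i-4$. On the irreducible plane $\Pi=\langle x_2,x_1+x_3\rangle$, the operator $T_\Pi$ has eigenvalues $1-2N_2^{-1}$ and $2N_1^{-1}+2N_3^{-1}$. They must coincide, which gives (D).
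\end{proof}

\section{Non-flat Legendre fields}\label{sn.nonflat}
Theorem \ref{thm.main}(b) follows from part (a) and the next statement.

\begin{thm}\label{thm.nonflat}
If some Legendre transform of $F$ is trigonometric, then $S_v(F)$ is trigonometric for some $v\neq0$.
\end{thm}

We regard the given transform as a one-form on an algebraic torus, and lower the dimension of the torus by passing to limits. Let $A_x=\omega_x(V)\subset\End V$. This space of commuting operators depends only on $[x]\in\PP(V)$. Since $\omega_x(a)x=a$, the form $\omega$ modulo scalars descends to $\PP(V)$, where it has rank $n-1$ off the arrangement.

\begin{lem}\label{lem.gauss}
The map $[x]\mapsto A_x$ has finite fibres on a dense Zariski open subset of $\PP(V)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem.flats}(v), there is a dense open set on which $A_x$ preserves no proper flat. Suppose that $A_x=A$ along an algebraic curve in this set. The closure of the curve meets the arrangement, and a branch at such a point gives an arc of weight $\nu\neq0$. The residue $T(\nu)$ lies in $A$, so $A$ preserves its image. This image is a proper flat by Lemma \ref{lem.inj}, a contradiction.
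\end{proof}

For a finitely generated subgroup $M\subset V^*$, let $\TT=\Hom(M,\CC^\times)$, with characters $z^\mu$, $\mu\in M$, and Lie algebra $\mathfrak t=\Hom(M,\CC)$. Consider forms
\begin{equation}\label{eqn.Omega}
\Omega=C+\sum_jm_j\beta_j^2\,d\log\left(1-q_jz^{\beta_j}\right),\qquad\beta_j\in M\setminus\{0\},\quad q_j\neq0,
\end{equation}
where $C$ is a translation-invariant one-form with values in $\End V$.

\begin{dfn}
A \emph{toric model} consists of $M$, a form (\ref{eqn.Omega}), and an irreducible variety $Z$ with dominant rational maps $z\colon Z\dashrightarrow\TT$ and $\chi\colon Z\dashrightarrow\PP(V)$, such that $z$ is generically finite and $z^*\Omega\equiv\chi^*\omega$. Its \emph{dimension} is $\dim Z=\operatorname{rank}M$.
\end{dfn}

The second half of the next proof is modelled on an argument of Ax \cite{Ax}.

\begin{lem}\label{lem.exist}
If $F$ has a trigonometric Legendre transform, then a toric model exists.
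\end{lem}
\begin{proof}
Let $M$ be generated by a basis of $V^*$ and the covectors occurring in the exponentials in (\ref{eqn.trig}). The homomorphism $E\colon V\to\TT$ given by $z^\mu=e^{\mu(y)}$ embeds $V$ in $\mathfrak t$, and $d\hH=E^*\Omega$ for some form (\ref{eqn.Omega}). Distinct exponentials are linearly independent, so $E$ maps every non-empty open set onto a Zariski dense set.

Let $\Gamma\subset\TT\times\PP(V)$ be the image of a small ball under $x\mapsto(E(y(x)),[x])$. Its Zariski closure $Z$ is irreducible and dominates both factors. The equality $\Omega_z(V)=A_x$ holds on $\Gamma$, hence on a dense open subset of $Z$. By Lemma \ref{lem.gauss}, $Z\to\TT$ is generically finite.

Each $w\in\mathfrak t$ therefore lifts to a rational vector field $\partial_w$ on $Z$, and these fields commute. At a general point of $\Gamma$, the fields $\partial_a$ with $a\in V$ span the tangent space of $\Gamma$. Let $\vartheta$ be the closed form $z^*\Omega-\chi^*\omega$, taken modulo scalars. It restricts to zero on $\Gamma$, so $\vartheta(\partial_a)=0$ on $Z$ for $a\in V$. Closedness gives
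\begin{equation*}
\partial_a\vartheta(\partial_w)=\partial_w\vartheta(\partial_a)=0 .
\end{equation*}
Thus each rational function $\vartheta(\partial_w)$ is constant on $\Gamma$, and hence on $Z$. So $\vartheta$ is the pull-back of an invariant form, which we subtract from $C$.
\end{proof}

\begin{lem}\label{lem.reduce}
If there is a toric model of dimension $d\geq n$, there is one of dimension $d-1$.
\end{lem}
\begin{proof}
We may take $Z$ smooth and projective, with $\chi$ a morphism. The fibres of $\chi$ have positive dimension, so some $z^\mu$ has a pole on a general fibre. Hence there is a prime divisor $D\subset Z$ dominating $\PP(V)$ for which $w(\mu)=\ord_Dz^\mu$ is a non-zero homomorphism $M\to\ZZ$.

Translate $\Omega$ by $z^\mu\mapsto s^{w(\mu)}z^\mu$ and let $s\to0$. The limit $\Omega'$ has the form (\ref{eqn.Omega}), with only the $\beta_j$ in $M'=\ker w$ remaining, and
\begin{equation}\label{eqn.limit}
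\Omega-\Omega'=\sum_{w(\beta_j)\neq0}m_j\beta_j^2\,d\log u_j,\qquad u_j=1-\left(q_jz^{\beta_j}\right)^{\operatorname{sgn}w(\beta_j)} .
\end{equation}
The values of $\Omega$ at a general point commute, because those of $\omega$ do. The same is then true of $\Omega'$, so the constant operator $R=\Omega'(w)$ commutes with $\Omega'$.

Each $u_j$ equals $1$ on $D$. By (\ref{eqn.limit}), $z^*\Omega'$ modulo scalars is therefore regular at a general point of $D$, and restricts to $(\chi|_D)^*\omega$. As $D$ dominates $\PP(V)$, this has two consequences. First, $\Omega'$ modulo scalars has generic rank at least $n-1$. Second, $R$ commutes with $\omega$, so $R\equiv0$. Thus $\Omega'$ modulo scalars descends to a form of type (\ref{eqn.Omega}) on $\TT'=\Hom(M',\CC^\times)$.

Write $\TT=\TT'\times\CC^\times$, with $w$ positive on the last coordinate. Normalise $\TT'\times\CC$ in the function field of $Z$, and let $Z'$ be a prime divisor lying over $\TT'\times\{0\}$. It is finite over $\TT'$, and $\chi$ is defined at its general point. By (\ref{eqn.limit}), $z^*\Omega$ modulo scalars is regular there and restricts to the pull-back of $\Omega'$.

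The image under $\chi$ of a general curve germ through such a point is therefore an arc with $T(\nu)\equiv0$. By Lemma \ref{lem.inj}, $\nu=0$, so $\chi(Z')$ is not contained in the arrangement. We can now restrict $z^*\Omega\equiv\chi^*\omega$ to obtain $z^*\Omega'\equiv\chi^*\omega$ on $Z'$. The rank bound shows that $Z'$ dominates $\PP(V)$, so $(M',\Omega',Z')$ is a toric model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nonflat}]
Lemmas \ref{lem.exist} and \ref{lem.reduce} give a toric model of dimension $n-1$. Choose $v\neq0$ annihilated by $M$. Let $y=H(x)v$, and let $\hH$ now denote the Hessian of $S_v(F)$. By Lemma \ref{lem.good}(iii), $\bar y$ gives local coordinates on $\PP(V)$. Locally $z$ is a function of these coordinates, since $\dim Z=n-1$.

Apply $z^*\Omega\equiv\chi^*\omega$ to $v$ and reduce modulo $\CC v$. All $\beta_j(v)$ vanish, so $d\bar y=z^*(\overline{Cv})$. Hence $\overline{Cv}\colon\mathfrak t\to\bar V$ is an isomorphism, and each $\log z^{\beta_j}$ is a non-constant affine function of $y$. It follows that
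\begin{equation*}
d\hH=C'(dy)+\sum_jm_j\beta_j^2\,d\log\left(1-q_j'e^{\beta_j'(y)}\right)+\sigma\,\Id ,
\end{equation*}
with $C'$ linear, $\beta'_j\neq0$ and $\sigma$ a scalar one-form. Applying this to $v$ gives $dy=C'(dy)v+\sigma v$, so $\sigma$ has constant coefficients.

Thus $d\hH$ is a constant form plus $\sum_\beta G_\beta(\beta(y))\,d\beta(y)$, where the $\beta$ are pairwise non-collinear and each $G_\beta$ is an operator-valued combination of hyperbolic cotangents. Third derivatives are totally symmetric, so every residue of $G_\beta$ is a multiple of $\beta^2$. By Lemma \ref{lem.coth}, $G_\beta$ is a constant plus $g_\beta\beta^2$, with $g_\beta$ a scalar combination of the same kind. Integrating three times shows that $S_v(F)$ has the form (\ref{eqn.trig}).
\end{proof}

\section{Resonant systems with trigonometric transforms}\label{sn.res}
A root system with Weyl-invariant complex multiplicities is a $\vee$-system whenever $\eta$ is non-degenerate \cite{V}, \cite{FV}. At certain resonant multiplicities, its solution is a Legendre transform of a different rational solution. In this section Hessians are regarded as quadratic forms, and $Q(u)=\sum u_i^2$.

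\begin{lem}\label{lem.transfer}
Let $F,F'$ be rational solutions on $V$ with Hessians $H,H'$ and metrics $\eta=\kappa\eta'$. Suppose that $H'(\Phi(x))\doteq H(x)+h(x)\eta'$ for a local holomorphic map $\Phi$ and a function $h$. If $S_v(F')$ is trigonometric, then so is $S_v(F)$.
\end{lem}
\begin{proof}
The map $\Psi=e^{-h}\Phi$ satisfies $H'(\Psi(x))\doteq H(x)$. It is locally invertible, because $dH$ is injective. The new coordinates are related by $y'(\Psi(x))\doteq\kappa y(x)$, so $S_v(F)(y)=\kappa^{-2}S_v(F')(\kappa y)$.
\end{proof}

\begin{thm}\label{thm.res}
The transform $S_v(F)$ is trigonometric in each of the following cases, where the long roots have multiplicity $1$.
\begin{itemize}
\item[\emph{(i)}] $G_2$ on the plane $x_1+x_2+x_3=0$, with long roots $x_i-x_j$, short roots $x_i$ of multiplicity $-9$, and $v$ any root.
\item[\emph{(ii)}] $F_4$, with long roots $x_i\pm x_j$, short roots $x_i$ and $\frac12(x_1\pm x_2\pm x_3\pm x_4)$ of multiplicity $-4$, and $v=\partial_1$.
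\item[\emph{(iii)}] $B_3$, with long roots $x_i\pm x_j$, short roots $x_i$ of multiplicity $-2$, and $v=(1,1,1)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $F'$ be the solution defined by the long roots alone. It has type $A_2$, $D_4$ or $D_3=A_3$ respectively, and $\kappa=-2,-1,\frac12$. The pair consisting of the long roots and $v$ falls under (A), (B) and (A) respectively, so $S_v(F')$ is trigonometric. It remains to find $\Phi$.

(i) The three polynomials $x_i^3(x_j-x_l)$, with $(i,j,l)$ cyclic, sum to zero on the plane. So we may define $\Phi$ by $\Phi_j-\Phi_l=x_i^3(x_j-x_l)$. Since $(u_j-u_l)^2=2Q-3u_i^2$,
\begin{equation*}
H'(\Phi(x))\doteq H(x)+6Q\log(x_1x_2x_3).
\end{equation*}

(ii) Let $p_m=\sum x_i^m$ and
\begin{equation*}
\Phi_i=\left(2p_4-p_2^2+4p_2x_i^2-8x_i^4\right)\prod_{j\neq i}x_j .
\end{equation*}
Expansion gives
\begin{equation*}
\Phi_1+\Phi_2=(x_1+x_2)\,x_3x_4\prod_{\pm,\pm}(x_1-x_2\pm x_3\pm x_4).
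\end{equation*}
By permutations and sign changes, $\alpha(\Phi)$ is a constant multiple of $\alpha(x)\prod_{\sigma\perp\alpha}\sigma(x)$ for every long root $\alpha$, where $\sigma$ runs over short roots. The long roots orthogonal to $\sigma$ form a system $D_3$, and their squares sum to $4(Q-\sigma^2)$. Hence
\begin{equation*}
H'(\Phi(x))\doteq H(x)+4Q\sum_\sigma\log\sigma(x).
\end{equation*}

(iii) Take $\Phi_i=1/x_i$. Then $\log(\Phi_i\pm\Phi_j)\doteq\log(x_i\pm x_j)-\log x_i-\log x_j$, which gives $H'(\Phi(x))\doteq H(x)-2Q\log(x_1x_2x_3)$.
\end{proof}

The systems in (i) and (ii) have more than $n^2$ roots, so they are absent from Theorem \ref{thm.main}. In (iii) the system is listed but the direction is not. Thus non-resonance is needed both for the list of systems and for the list of directions.

\begin{rmk}
The multiplicities in (i) and (ii) were suggested by the trigonometric solutions of the commutativity equations found by Alkadhem and Feigin \cite{AF}. A related Legendre transformation, between the orbit spaces of $A_2$ and of the affine Weyl group of type $G_2$, appears in \cite{BFKPS}.
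\end{rmk}

\end{document}
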